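# Moving Boundary Problems for a Cuspon Equation and its Extension: Sharp Solvability and Stability of the Painlevé II Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A necessary and sufficient condition on prescribed data is obtained for the Stefan-type cuspon problem of Rogers and Carillo to admit solution by Painlevé II symmetry reduction. The similarity solution is unique and, whatever its amplitude, attracts all nearby solutions at the optimal rate $t^{-1/3}$. Solvability and stability are also established for the extended cuspon equation linked to the Gardner equation.

## 1 Introduction

Two questions attend any similarity solution of a Stefan problem: for which data does it exist, and does it describe other solutions? In heat conduction, a threshold condition of the first kind was obtained by Tarzia [1], and convergence to a self-similar profile has been proved, for example, in [2].

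In soliton theory, Painlevé II reduction was applied to moving boundary problems by Rogers for the Dym equation [3], and subsequently for the mKdV, KdV and Gardner equations [4–6]. Rogers and Carillo [7] used reciprocal transformations [8] to carry these solutions over to a cuspon equation and an extension of it. The procedure has also been applied to modulated and 2+1-dimensional equations [9–11]. It is an inverse procedure: a Painlevé transcendent is selected, and the constants in the boundary conditions are read off from it. It does not decide which constants can occur, or whether the reciprocal transformation is non-singular. Uniqueness and general initial data are not treated in [7].

For KdV on a bounded interval there is a well-posedness theory based on Kato smoothing [12, 13], which includes decay of small solutions [14] and moving boundaries [15]. The Painlevé solutions need not be small. The additional ingredient used below is the variation-diminishing principle of Gantmacher and Krein [16, 17].

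Here, the problems of [7] are solved with the data prescribed. Theorem 1 determines exactly when the cuspon problem has a similarity solution, proves its uniqueness, and describes the cusp which forms at the threshold. Theorem 2 gives global solutions for all nearby initial data and fronts, with their optimal rate of convergence. Theorem 3 treats the extended cuspon equation, where a conservation law selects the limiting transcendent. The stability results require the perturbation to be small, but place no restriction on the size of the Painlevé solution.

## 2 The Cuspon Problem with Prescribed Data: Solvability via Painlevé II

Throughout, $T=t+a$ with $a>0$. The quantities $x^*,m^*,L_m,P_m,H_0$ of [7] are written $y,m,L,P,H$.

The KdV equation $v_t-6vv_x+v_{xxx}=0$ admits the reciprocal transformation
$$dy=v\,dx-(v_{xx}-3v^2)\,dt,\qquad m=1/v, \tag{2.1}$$
with inverse
$$dx=m\,dy+J\,dt,\qquad J=\tfrac12(m^{-2})_{yy}-\frac3m=m(v_{xx}-3v^2).$$
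The moving boundary problem of [7] consists of the cuspon equation
$$m_t=\tfrac12(m^{-2})_{yyy}-3(m^{-1})_y,\qquad R^*(t)<y<S^*(t),\quad t>0, \tag{2.2}$$
and the following conditions.

**I** $\quad J=mLS^{-2}\dot S$ on $y=S^*(t)$.

**II** $\quad 1/m=PS^{-2}$ on $y=S^*(t)$.

**III** $\quad J=mHT^{-4/3}$ on $y=R^*(t)$.

The front in [7] is $S=\gamma T^{1/3}$ with $\gamma>0$. For the moment, $S$ may be any positive $C^2$ function. The boundaries $R^*,S^*$ are the images of $x=0$ and $x=S(t)$. By (2.1), $\dot R^*=-HT^{-4/3}$ and $\dot S^*=(P-L)S^{-2}\dot S$, so that
$$R^*=3HT^{-1/3},\qquad S^*=(L-P)/S. \tag{2.3}$$
This corrects the signs of $H$ and $L$ in [7, (2.19)–(2.25)]. The two integration constants must coincide for a similarity solution, whose width $\int_0^Sv\,dx$ is proportional to $T^{-1/3}$. They have been removed by a translation of $y$.

A *solution* will mean a function $m$, continuous and positive up to the boundary, such that
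$$m\in L^\infty_tH^2_y\cap L^2_tH^3_y,\qquad m_t\in L^2_tL^2_y$$
on bounded time intervals. Conditions I and III hold for almost every $t$. Positivity says that (2.1) is non-singular and maps $0<x<S$ onto $R^*<y<S^*$. In particular, it requires $P>0$.

**Lemma 1.** *For any solution, the quantity*
$$c=\int_{R^*}^{S^*}m\,dy-S(t) \tag{2.4}$$
*is constant. Put $\ell=S+c$. Solutions with this value of $c$ correspond bijectively, through $y=X(x,t)$ and $m=1/X_x$, to solutions with $X_x>0$ of*
$$\begin{gathered}X_t+X_{xxx}=3X_x^2,\qquad 0<x<\ell(t),\\ X(0,t)=R^*,\qquad X(\ell,t)=S^*,\qquad X_x(\ell,t)=PS^{-2},\end{gathered} \tag{2.5}$$
*in the class*
$$X\in L^\infty_tH^3\cap L^2_tH^4,\qquad X_t\in L^2_tH^1\quad\text{locally in time}. \tag{2.6}$$

*Proof.* Put $x(y,t)=\int_{R^*}^ym\,dy'$. Condition III reads $J+m\dot R^*=0$ at $R^*$, so $m_t=J_y$ gives $x_t=J$. By I and II,
$$\frac{d}{dt}x(S^*,t)=m\dot S^*+J=mPS^{-2}\dot S=\dot S,$$
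so $c$ is constant. The inverse function $X$ has $X_x=1/m$ and $X_t=-J/m$, which gives (2.5).

Conversely, the inverse of a solution of (2.5) has $x_y=m$ and $x_t=J$, whence (2.2). Differentiation in $t$ of the first two boundary conditions gives III and I. The changes of variable are $C^2$ diffeomorphisms in space, uniformly on bounded time intervals, so the chain rule identifies the two regularity classes. ∎

### The symmetry reduction

Let $S=\gamma T^{1/3}$, and consider similarity solutions
$$m=T^{2/3}\Theta(T^{1/3}y). \tag{2.7}$$
Then (2.4) forces $c=0$, and $X=T^{-1/3}F(\xi)$ with $\xi=x/T^{1/3}$ and $\Theta\circ F=1/F'$. Problem (2.5) becomes
$$\begin{gathered}F'''=3F'^2+\tfrac13(\xi F)',\\ F(0)=3H,\qquad F(\gamma)=B:=\frac{L-P}{\gamma},\qquad F'(\gamma)=p:=\frac P{\gamma^2}.\end{gathered} \tag{2.8}$$
A solution of (2.8) with $\Lambda:=F'>0$ on $[0,\gamma]$ will be called a *profile*.

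Every profile is given by a Painlevé II transcendent, through the classical link with Painlevé XXXIV [18]. Indeed, $q=\Lambda+\xi/6$ is positive and satisfies $q'''=4\Lambda q'+2\Lambda'q$. Hence
$$\nu^2:=q'^2-2qq''+4\Lambda q^2$$
is constant. The function $\Psi=(q'+\nu)/(2q)$ has no pole on $[0,\gamma]$, and
$$\Lambda=\Psi'+\Psi^2,\qquad \Psi''=2\Psi^3+\tfrac13\xi\Psi+\kappa,\qquad \kappa=-\nu-\tfrac16. \tag{2.9}$$
The first relation follows from the definition of $\nu$. The second follows on inserting $q=\Psi'+\Psi^2+\xi/6$ into $q'=2q\Psi-\nu$. Thus $3^{1/3}\Psi$, as a function of $3^{-1/3}\xi$, solves the standard Painlevé II equation with parameter $3\kappa$.

Conversely, the first two relations in (2.9) imply $\nu^2=(\kappa+\frac16)^2$. The real values of $\kappa$ used in [7] therefore do not give all profiles. For example, the values $(F,F',F'')=(0,1,-\frac16)$ at $\xi=0$ generate a profile for small $\gamma$, and it has $\nu^2=-2$.

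### The solvability condition

**Theorem 1.** *Fix $\gamma>0$ and $P>0$. There are numbers $P<L_0<L_1<\infty$, and for each $L<L_1$ a finite number $H_c(L)$, with the following properties.*

*(i) Problem (2.2), I–III has a similarity solution if and only if*
$$L<L_1\quad\text{and}\quad H<H_c(L).$$
*The similarity solution is then unique, and is represented by (2.9).*

*(ii) If $L<L_1$ and $H=H_c(L)$, then (2.8) has exactly one solution with $F'\ge0$, and $F'$ has exactly one zero $z$. For $L\le L_0$ this zero is $z=0$. For $L_0<L<L_1$ it is interior, $\phi:=F(z)$ is positive, and $1/m$ has a moving cusp:*
$$\frac1m\sim\Big(\frac{3\phi}2\Big)^{1/3}T^{-4/9}\,\big|y-\phi T^{-1/3}\big|^{2/3}\qquad\text{as } y\to\phi T^{-1/3}. \tag{2.10}$$

The thresholds are constructed by shooting, a method long used for Painlevé II [19]. The argument rests on the following comparison principle.

**Lemma 2.** *Let $f\not\equiv0$ solve $f'''=bf'+\frac13(\xi f)'$ on a subinterval of $[0,\gamma]$, where $b\ge0$ is continuous. Suppose that $f(\eta)\ge0$ and $f'(\eta)\ge0$.*

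*(a) If $f''(\eta)\ge0$, then $f,f',f''>0$ for $\xi>\eta$.*

*(b) If $f''(\eta)\le0$, then $f'>0$ and $f''\le f''(\eta)$ for $\xi<\eta$.*

*Proof.* In each case $f'>0$ immediately on the relevant side of $\eta$. This is clear unless $f'(\eta)=f''(\eta)=0$, and then $f'''(\eta)=f(\eta)/3>0$.

In case (a), $f'''=(b+\xi/3)f'+f/3$ is positive as long as $f'>0$. In case (b),
$$f''(\eta)-f''(\xi)=\tfrac13(\eta-\xi)f(\eta)+\int_\xi^\eta\big(b(r)+\tfrac13\xi\big)f'(r)\,dr \tag{2.11}$$
is non-negative as long as $f'>0$. In both cases $f'$ cannot decrease on moving away from $\eta$, so it remains positive. ∎

*Proof of Theorem 1.* Consider the truncated equation
$$F'''=3\max(F',0)^2+\tfrac13(\xi F)'. \tag{2.12}$$
It agrees with the equation in (2.8) where $F'\ge0$. Its nonlinearity is $C^1$ and non-decreasing, so Lemma 2 applies to each non-zero solution and to the difference of two distinct solutions. A solution can be continued as long as $\Lambda=F'$ is bounded above, since it then satisfies a linear equation with bounded coefficients.

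*Step 1. The critical trajectory.* Let $F_\sigma$ solve (2.12) with $(F,F',F'')=(B,p,\sigma)$ at $\xi=\gamma$. Its maximal interval of existence $I_\sigma$ within $[0,\gamma]$ is either $[0,\gamma]$ or $(\xi_b,\gamma]$ with $\xi_b\ge0$. For $\sigma<\tau$, Lemma 2(b) applied to $F_\sigma-F_\tau$ gives
$$\Lambda_\sigma-\Lambda_\tau\ge(\tau-\sigma)(\gamma-\xi),\qquad F_\tau-F_\sigma\ge\tfrac12(\tau-\sigma)(\gamma-\xi)^2. \tag{2.13}$$
In particular, $I_\sigma\subset I_\tau$.

The function $E=F''-\xi F/3$ is non-decreasing. If blow-up occurs, then $E\to-\infty$ as $\xi\downarrow\xi_b$, because a bound on $E$ would bound $F$ and $F'$. Suppose that, for some $\eta$,
$$\Lambda>0\ \text{ on }[\eta,\gamma],\qquad E(\eta)<-\gamma|B|/3. \tag{2.14}$$
While $\Lambda>0$ we have $F\le B$, and so $\Lambda'=E+\xi F/3<0$ to the left of $\eta$. Hence $\Lambda>0$ on all of $I_\sigma$.

Let $\Sigma$ be the set of $\sigma$ for which $\Lambda_\sigma>0$ on $I_\sigma$. This set is open by continuous dependence, applied on $[0,\gamma]$ if there is no blow-up, and to (2.14) otherwise. It contains all sufficiently negative $\sigma$, by (2.14) with $\eta=\gamma$. By (2.13), it is a half-line $(-\infty,\sigma_c)$ with $\sigma_c$ finite.

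It follows that $\Lambda_{\sigma_c}$ is non-negative on $I_{\sigma_c}$ and has a zero there. By (2.13), no other $\sigma$ has both properties. Call $F_{\sigma_c}$ the *critical trajectory*.

Any interior zero $z$ of $\Lambda_{\sigma_c}$ has $\Lambda'(z)=0$. At a point $z\in[0,\gamma)$ where $\Lambda=\Lambda'=0$, the value $\Lambda''(z)=F(z)/3$ is non-negative, and it is non-zero since $F\not\equiv0$. Lemma 2 then gives $\Lambda>0$ elsewhere. Thus $\Lambda_{\sigma_c}$ has exactly one zero. It is either a double zero, at which $F>0$, or a simple zero at $\xi=0$.

*Step 2. The range of $H$.* A profile must have $\sigma<\sigma_c$ and $I_\sigma=[0,\gamma]$. If the critical trajectory blows up, there is therefore no profile for any $H$.

Suppose that it exists on $[0,\gamma]$, and put
$$H_c=\tfrac13F_{\sigma_c}(0).$$
The profiles then correspond to a non-empty interval $\sigma_b<\sigma<\sigma_c$. On this interval $F_\sigma(0)$ is continuous and strictly increasing, with supremum $3H_c$. We show that its infimum is $-\infty$.

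If $\sigma_b=-\infty$, this follows from (2.13). Otherwise $F_{\sigma_b}$ blows up at some $\xi_b\ge0$. By Step 1, $\Lambda'<0$ near $\xi_b$ and $\Lambda\to\infty$ there. Since $F\le B$, the equation gives $\Lambda''\le C(1+\Lambda)^2$. Multiplication by $-\Lambda'$ and integration yield $\Lambda'^2\le C(1+\Lambda)^3$. Thus $(1+\Lambda)^{-1/2}$ is Lipschitz and tends to zero at $\xi_b$, so
$$1+\Lambda\ge C^{-1}(\xi-\xi_b)^{-2}.$$
Hence $F_{\sigma_b}(\xi)\to-\infty$ as $\xi\downarrow\xi_b$. For each fixed $\xi>\xi_b$ we have $F_\sigma(0)\le F_\sigma(\xi)\to F_{\sigma_b}(\xi)$ as $\sigma\downarrow\sigma_b$, which proves the claim.

There is consequently exactly one profile for $H<H_c$, and none for $H\ge H_c$. At $H=H_c$ the critical trajectory is the only solution with $F'\ge0$.

*Step 3. The position of the zero.* Now let $B$ vary, with $\gamma$ and $p$ fixed. For $z\in[0,\gamma)$ and $\phi\ge0$, solve (2.12) with $(F,F',F'')=(\phi,0,0)$ at $z$. By Lemma 2(a), for $\phi>0$ and $\xi>z$ the function $\Lambda$ is strictly increasing in both $\xi$ and $\phi$, and $\Lambda''\ge\phi/3$.

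The solution reaches $\gamma$ for $\phi$ in an interval $[0,\phi^*)$, on which $\Lambda(\gamma)$ increases continuously from $0$. It is unbounded there. If $\phi^*=\infty$, this follows from $\Lambda''\ge\phi/3$. If $\phi^*<\infty$, a bound on $\Lambda(\gamma)$ would bound $\Lambda$ on $[z,\gamma]$ and allow the solution with $\phi=\phi^*$ to reach $\gamma$.

Hence there is a unique $\phi(z)>0$ for which $\Lambda(\gamma)=p$. By strict monotonicity and continuous dependence, $\phi(z)$ is continuous. Denote the corresponding solution by $F^z$, and put $B(z)=F^z(\gamma)\ge\phi(z)$. On $[z,\gamma]$ we have $0\le\Lambda\le p$, so $\Lambda''\le C+\phi(z)/3$ with $C$ independent of $z$. Therefore
$$p\le\tfrac12\big(C+\tfrac13\phi(z)\big)(\gamma-z)^2,$$
and both $\phi(z)$ and $B(z)$ tend to infinity as $z\to\gamma$.

By Lemma 2, $F^z$ is the critical trajectory for $B=B(z)$. Since that trajectory and its zero are unique, $B(z)$ is injective. It is thus an increasing homeomorphism of $[0,\gamma)$ onto $[B(0),\infty)$. For $B<B(0)$, the function $\Lambda_{\sigma_c}$ has no double zero. It then has a simple zero at $0$, and in particular exists on $[0,\gamma]$.

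*Step 4. The range of $L$.* Let $Z$ be the set of $z$ for which $F^z$ exists on $[0,\gamma]$. It contains $0$ and is open in $[0,\gamma)$.

To see that $Z$ is an interval, let $z<\tilde z$ with $\tilde z\in Z$, and put $f=F^{\tilde z}-F^z$. Lemma 2 gives $f'(z)>0>f'(\tilde z)$, and $f''\le0$ on $[z,\tilde z]$. If $f(\tilde z)\le0$, then Lemma 2(a) applied to $-f$ contradicts $f'(\gamma)=0$. So $f(\tilde z)>0$. At a zero $\eta\in(z,\tilde z)$ of $f'$ we then have $f(\eta)>0$ and $f''(\eta)\le0$. By Lemma 2(b), $(F^z)'<(F^{\tilde z})'$ to the left of $\eta$. Hence $z\in Z$.

Finally, apply (2.11) to $F^z$ with $\eta=z$ and $b=3\Lambda$, and integrate. This gives
$$\Lambda(z-r)\ge\tfrac16\phi r^2+3\int_0^r(r-r')\Lambda(z-r')^2\,dr'.$$
By iteration, $\Lambda(z-r)\ge\phi^{1/2}V(\phi^{1/4}r)$, where
$$V''=\tfrac13+3V^2,\qquad V(0)=V'(0)=0.$$
Since $V'^2=2V^3+\frac23V$, the function $V$ blows up at a finite $r_*$. So $z\,\phi(z)^{1/4}\le r_*$ for $z\in Z$. It follows that $Z=[0,z_1)$ with $0<z_1<\gamma$.

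The theorem now holds with
$$L_0=P+\gamma B(0),\qquad L_1=P+\gamma B(z_1).$$
At an interior zero, $\Lambda\sim\phi(\xi-z)^2/6$ and $F-\phi\sim\phi(\xi-z)^3/18$. Elimination of $\xi-z$ gives (2.10). ∎

## 3 General Initial Data and Fronts: Stability of the Painlevé II Solutions

In (2.5), introduce the variables
$$k=\frac{\ell}{\gamma},\qquad \xi=\frac xk,\qquad s=\int_0^t\frac{dt'}{k^3},\qquad \beta=k^2\dot k, \tag{3.1}$$
and put $X=k^{-1}W(\xi,s)$. The resulting problem has the form
$$\begin{gathered}W_s+W'''=N(W')+\beta(s)\,(\xi W'+\iota W+h),\qquad 0<\xi<\gamma,\\ \big(W(0,s),W(\gamma,s),W'(\gamma,s)\big)=d(s),\end{gathered} \tag{3.2}$$
where
$$N(w)=3w^2,\quad \iota=1,\quad h=0,\quad d=(kR^*,\,kS^*,\,k^2PS^{-2}). \tag{3.3}$$
The same form arises in Section 4 with $N(w)=2w^3$, $\iota=0$ and $h$ constant. The two cases are treated together.

### The linearised problem

Let $\bar W$ be a stationary solution of (3.2) with $\beta=\frac13$. The linearisation about $\bar W$ is $f_s+(\mathcal K-\iota/3)f=0$, where
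$$\mathcal Kf=f'''-Qf',\qquad Q=N'(\bar W')+\xi/3.$$
The operator $\mathcal K$ acts in $L^2(0,\gamma)$, with norm $\|\cdot\|$, on the domain
$$\mathcal D=\{f\in H^3:\ f(0)=f(\gamma)=f'(\gamma)=0\}.$$
For a profile, $Q=6\Lambda+\xi/3\ge\xi/3$. The positivity which makes the reciprocal transformation non-singular also yields stability.

**Proposition 1.** *Let $Q$ be real-analytic on $[0,\gamma]$, with $Q\ge\xi/3$. Then the spectrum of $\mathcal K$ is discrete and real, and its infimum $\mu_1$ satisfies $\mu_1>\frac23$. Moreover, $-\mathcal K$ generates a $C_0$-semigroup, and*
$$\|e^{-s\mathcal K}\|\le C_\mu e^{-\mu s}\qquad\text{for every }\mu<\mu_1. \tag{3.4}$$

Reality of the spectrum is an instance of the oscillation theory in [16, 17]. A direct proof is included.

*Proof. Step 1. The semigroup.* For real $f\in\mathcal D$, integration by parts gives
$$\int f\,\mathcal Kf=\tfrac12f'(0)^2+\tfrac12\int Q'f^2,\qquad \int\xi f\,\mathcal Kf=\tfrac32\int f'^2+\tfrac12\int(\xi Q)'f^2. \tag{3.5}$$
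Thus $\mathcal K+C$ is accretive and injective for large $C$. It is surjective by the Fredholm alternative for a third-order equation with three boundary conditions. The Lumer–Phillips theorem gives the semigroup. The resolvent is compact, so the spectrum consists of eigenvalues with no finite accumulation point.

As in [12], addition of the identities (3.5) gives a smoothing estimate for $f_s+\mathcal Kf=g$:
$$\|f\|_{C([0,1];L^2)}+\|f\|_{L^2(0,1;H^1)}\le C\big(\|f(0)\|+\|g\|_{L^2(0,1;L^2)}\big). \tag{3.6}$$
It extends to mild solutions by density.

If $g=0$ and $\|f(0)\|\le1$, then $\|f(r)\|_{H^1}\le C$ for some $r\in[0,1]$. So $f(1)$ lies in the compact set
$$\{e^{-r\mathcal K}w:\ 0\le r\le1,\ \|w\|_{H^1}\le C\}.$$
Hence $e^{-\mathcal K}$ is compact. For an eventually compact semigroup, the growth bound equals the spectral bound of the generator [20, §IV.3]. It remains to locate the eigenvalues.

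*Step 2. The eigenvalues are real.* Let $\rho''=Q\rho$ with $\rho(0)=1$ and $\rho'(0)=0$. Then $\rho>0$, and
$$\mathcal Kf=\rho^{-1}\big(\rho^2(f'/\rho)'\big)'.$$
For a real-analytic function $w\not\equiv0$ on $[0,\gamma]$, let $\operatorname{sc}(w)$ be the finite number of its sign changes in $(0,\gamma)$. If $w$ vanishes at $j$ of the two endpoints, the mean value theorem gives $\operatorname{sc}(w')\ge\operatorname{sc}(w)-1+j$. Three applications show that, for real-analytic $f\in\mathcal D\setminus\{0\}$,
$$\operatorname{sc}(\mathcal Kf)\ge\operatorname{sc}(f),\quad\text{with strict inequality if }f'(0)=0. \tag{3.7}$$

Suppose that $f$ is an eigenfunction with non-real eigenvalue $\mu=|\mu|e^{i\alpha}$. The functions $f_\theta=\operatorname{Re}(e^{i\theta}f)$ are analytic and non-zero, and $\mathcal Kf_\theta=|\mu|f_{\theta+\alpha}$. Choose $\theta$ so that $f_\theta'(0)=0$. By (3.7),
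$$\operatorname{sc}(f_{\theta-j\alpha})\le\operatorname{sc}(f_\theta)<\operatorname{sc}(f_{\theta+\alpha}),\qquad j=0,1,2,\dots$$
A subsequence of $\theta-j\alpha$ converges to $\theta+\alpha$ modulo $2\pi$. This is a contradiction, because $\operatorname{sc}$ is lower semicontinuous under uniform convergence.

*Step 3. The lower bound.* Suppose that $f$ is a real eigenfunction with eigenvalue $\mu\le\frac23$. Define $\psi$ by the linear problem
$$\psi''=1+Q\psi-\mu\int_0^\xi\psi,\qquad \psi(0)=\psi'(0)=0.$$
As long as $\psi''>0$, convexity gives $0\le\int_0^\xi\psi\le\xi\psi/2$. Then $\mu\int_0^\xi\psi\le Q\psi$, and so $\psi''\ge1$. This inequality therefore persists on $[0,\gamma]$, and $\psi(\gamma)>0$.

Since $\psi'''=(Q\psi)'-\mu\psi$, integration by parts yields
$$0=\int_0^\gamma\psi\,(\mathcal Kf-\mu f)=\psi(\gamma)f''(\gamma).$$
Thus $f$, $f'$ and $f''$ all vanish at $\gamma$, and $f\equiv0$. Every eigenvalue consequently exceeds $\frac23$, and discreteness gives $\mu_1>\frac23$. ∎

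### The nonlinear problem

**Proposition 2.** *Let $\bar W$ be a stationary solution of (3.2) for $\beta=\frac13$ and $d=\bar d$, with $N'(\bar W')\ge0$. Fix $0<\omega<\mu_1-\iota/3$. There are constants $\delta_0,C>0$ with the following property.*

*Let $\beta\in C^1$ and $d\in C^2$, let $W_0\in H^3$ have boundary values $d(0)$, and suppose that*
$$\delta:=\|W_0-\bar W\|_{H^3}+\sup_{s\ge0}e^{\omega s}\Big(\sum_{j=0}^1|\partial_s^j(\beta-\tfrac13)|+\sum_{j=0}^2|\partial_s^j(d-\bar d)|\Big)\le\delta_0.$$
*Then (3.2) has a global solution with initial value $W_0$. It is unique in the class (2.6), and*
$$\|W(s)-\bar W\|_{H^3}\le C\delta e^{-\omega s}.$$
*The same constants serve for all stationary solutions in a $C^2$-neighbourhood of $\bar W$.*

By Proposition 1, the choice $\omega=\frac13$ is always permitted.

*Proof.* We use a contraction argument on unit time intervals, of the kind used for small solutions in [14]. Put $\mathcal A=\mathcal K-\iota/3$ and $\Omega_n=(0,\gamma)\times(n,n+1)$. For functions which are $H^1$ on bounded parts of the half-strip, define
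$$\|g\|_{\mathcal G}=\sup_{n\ge0}e^{\omega n}\|g\|_{H^1(\Omega_n)},$$
$$\|f\|_{\mathcal Z}=\sup_{n\ge0}e^{\omega n}\big(\|f\|_{C_sH^3}+\|f\|_{L^2_sH^4}+\|f_s\|_{L^2_sH^1}\big),$$
where the time norms are taken over $[n,n+1]$.

Let $f_s+\mathcal Af=g$, with $f(0)=f_0\in\mathcal D$ and $\|g\|_{\mathcal G}<\infty$. Differentiation of Duhamel's formula shows that $f\in C^1_sL^2\cap C_s\mathcal D$, and that $f_s$ is the mild solution with initial value $g(0)-\mathcal Af_0$ and forcing $g_s$. Apply (3.4) with $\omega+\iota/3<\mu<\mu_1$ and sum the resulting geometric series. This gives
$$\|f(s)\|+\|f_s(s)\|\le Ce^{-\omega s}\big(\|f_0\|_{H^3}+\|g\|_{\mathcal G}\big).$$
Estimate (3.6), which holds equally for $\mathcal A$, then bounds $f$ and $f_s$ in $L^2(n,n+1;H^1)$. The identity
$$f'''=g-f_s+Qf'+\iota f/3,$$
with interpolation of $f'$ between $f$ and $f'''$, bounds $f$ in $C_sH^3$ and then in $L^2_sH^4$. Hence
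$$\|f\|_{\mathcal Z}\le C\big(\|f_0\|_{H^3}+\|g\|_{\mathcal G}\big). \tag{3.8}$$

Let $\zeta(\cdot,s)$ be the quadratic polynomial with boundary values $d(s)-\bar d$. Write $W=\bar W+w$ and $w=\zeta+f$. Then $f_0\in\mathcal D$ and $\|f_0\|_{H^3}\le C\delta$. Equation (3.2) becomes $f_s+\mathcal Af=g[f]$, where
$$\begin{aligned}g[f]={}&N(\bar W'+w')-N(\bar W')-N'(\bar W')w'\\&+(\beta-\tfrac13)(\xi W'+\iota W+h)-\zeta_s+Q\zeta'+\tfrac13\iota\zeta.\end{aligned}$$
The first line is a polynomial in $w'$ with no constant or linear term. In the algebra $H^1(\Omega_n)\cap L^\infty(\Omega_n)$, both $w$ and $w'$ have norm at most $Ce^{-\omega n}(\delta+\|f\|_{\mathcal Z})$. On the ball $\|f\|_{\mathcal Z}\le r\le1$ it follows that
$$\|g[f]\|_{\mathcal G}\le C(\delta+r^2),\qquad \|g[f]-g[\tilde f]\|_{\mathcal G}\le C(\delta+r)\|f-\tilde f\|_{\mathcal Z}.$$
By (3.8), the solution map is a contraction of this ball when $r$ is a sufficiently large fixed multiple of $\delta$ and $\delta$ is small. This proves existence and the decay estimate.

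For a neighbouring stationary solution with coefficient $\hat Q$, retain the operator $\mathcal A$ and add $(\hat Q-Q)f'$ to the forcing. This term has norm at most $C\|\hat Q-Q\|_{C^1}\|f\|_{\mathcal Z}$, so the contraction is uniform.

Finally, the difference $f$ of any two solutions in the class (2.6) lies in $\mathcal D$ for almost every $s$. It satisfies $f_s+f'''=b_1f'+b_0f$, with coefficients bounded on bounded time intervals. Multiplication by $(1+\xi)f$ gives
$$\frac12\frac d{ds}\int(1+\xi)f^2+\frac32\|f'\|^2\le C\|f\|\big(\|f'\|+\|f\|\big).$$
Young's and Gronwall's inequalities give $f=0$. ∎

### Return to the cuspon equation

Let $m_*=T^{2/3}\Theta(T^{1/3}y)$ be any similarity solution given by Theorem 1(i). The function $\Theta$ extends analytically to a neighbourhood of $[3H,B]$. Consider a front
$$S=\gamma T^{1/3}+\chi(t),\qquad \chi\in C^2,\quad\chi(0)=0,$$
and initial data $m_0\in H^2(R^*(0),S^*(0))$ which satisfy II. Put
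$$\varepsilon=\|m_0-m_*(\cdot,0)\|_{H^2}+\sup_{t\ge0}\sum_{j=0}^2T^j|\chi^{(j)}(t)|,\qquad c=\int\big(m_0-m_*(\cdot,0)\big)\,dy. \tag{3.9}$$

**Theorem 2.** *If $\varepsilon$ is sufficiently small, then (2.2), (2.3), I–III has a unique solution with initial value $m_0$. It exists for all $t\ge0$, and*
$$\Delta(t):=\sup_{R^*\le y\le S^*}\big|T^{-2/3}m(y,t)-\Theta(T^{1/3}y)\big|\le C\varepsilon T^{-1/3}. \tag{3.10}$$
*The rate is optimal: if $\chi=0$, then*
$$\Delta(t)\ge\frac{|c|}{B-3H}\,T^{-1/3}. \tag{3.11}$$
*If $\chi=0$ and $c=0$, the exponent $\frac13$ in (3.10) may be replaced by any $\omega$ in the non-empty interval $(\frac13,\mu_1-\frac13)$. The constant and the smallness threshold then depend on $\omega$.*

*Proof.* The number $c$ in (3.9) is the constant (2.4). In (3.1),
$$k=T^{1/3}(1+\vartheta),\qquad \vartheta=\frac{\chi+c}{\gamma T^{1/3}}.$$
Both $\vartheta$ and $S/(\gamma T^{1/3})-1$ are $O(\varepsilon T^{-1/3})$, as are their first two derivatives under $T\partial_t$. Moreover,
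$$\partial_s=(1+\vartheta)^3T\partial_t,\qquad s=\log(T/a)+O(\varepsilon),\qquad \beta=(1+\vartheta)^2\big(\tfrac13(1+\vartheta)+T\dot\vartheta\big).$$
With $\omega=\frac13$ and $\bar d=(3H,B,p)$, the contributions of $\beta$ and $d$ to $\delta$ are therefore $O(\varepsilon)$.

The initial value $W_0$ is determined by
$$W_0'=\frac{k(0)^2}{m_0\big(W_0/k(0)\big)},\qquad W_0(0)=k(0)R^*(0),$$
and has boundary values $d(0)$. The profile $F$ solves the same equation with $m_*(\cdot,0)$ and $a^{1/3}$ in place of $m_0$ and $k(0)$. Since $m_*$ is smooth and positive, Gronwall's inequality and two differentiations give $\|W_0-F\|_{H^3}\le C\varepsilon$.

Proposition 2 now provides a unique global $W$, with $\|W-F\|_{H^3}\le C\varepsilon T^{-1/3}$. Hence $W'>0$ for small $\varepsilon$, and Lemma 1 gives the unique solution $m$. The relations $y=W/k$ and $m=k^2/W'$ yield
$$T^{1/3}y=F(\xi)+O(\varepsilon T^{-1/3}),\qquad T^{-2/3}m=1/F'(\xi)+O(\varepsilon T^{-1/3}),$$
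and (3.10) follows.

If $\chi=0$, the conservation law (2.4) reads
$$\int_{3H}^B\big[T^{-2/3}m(T^{-1/3}r,t)-\Theta(r)\big]\,dr=cT^{-1/3},$$
which gives (3.11). If also $c=0$, then $\beta\equiv\frac13$ and $d\equiv\bar d$. Proposition 2 then applies with every positive $\omega<\mu_1-\frac13$. ∎

Theorem 2 also shows that the Stefan-type conditions I–III do not determine the front. With $m_0=m_*(\cdot,0)$, every sufficiently small $\chi\in C_c^\infty(0,\infty)$ gives a global solution with the same initial state and the same $L,P,H$. In contrast with the classical Stefan problem, $S$ must therefore be counted among the data.

## 4 The Extended Cuspon Equation: Selection of the Painlevé II Transcendent

The reciprocal associate of the Gardner equation considered in [7] is
$$m_t=\tfrac12(m^{-2})_{yyy}+3(m^{-1})_y-2(m^{-2})_y. \tag{4.1}$$
On setting
$$u=\frac1m-\frac12,\qquad \Phi=\frac1{2m}(m^{-2})_{yy}-2u^3,$$
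it becomes $m_t=[m(\Phi-\frac14)]_y$. In the coordinate defined by $dx=m\,dy+m(\Phi-\frac14)\,dt$, one has $\Phi=u_{xx}-2u^3$, and $u$ solves the mKdV equation $u_t+\Phi_x=0$.

With the exponents required by similarity, the boundary conditions of [7, (3.5)] take the following form.

**I′** $\quad\Phi=L\dot S/S$ on $y=S^*(t)$.

**II′** $\quad u=P/S$ on $y=S^*(t)$.

**III′** $\quad\Phi=H/T$ on $y=R^*(t)$.

Up to a common translation, the images of $x=0$ and $x=S$ are
$$R^*=\frac t4-H\log T,\qquad S^*=\frac t4+\frac S2+(P-L)\log\frac S\gamma+M, \tag{4.2}$$
where the constant $M$ fixes the initial width.

For $S=\gamma T^{1/3}$, the reduction $u=T^{-1/3}\Psi(x/T^{1/3})$ on $0<x<S$ gives
$$\Psi''=2\Psi^3+\tfrac13\xi\Psi+\kappa,\qquad \Phi=T^{-1}\big(\tfrac13\xi\Psi+\kappa\big).$$
Conditions III′ and II′ require $\kappa=H$ and $\Psi(\gamma)=P/\gamma$. Condition I′ then holds if and only if
$$L=P+3H. \tag{4.3}$$
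Since $S^*-R^*=\int_0^S(\frac12+u)\,dx$, the remaining problem is
$$\Psi''=2\Psi^3+\tfrac13\xi\Psi+H,\qquad \Psi(\gamma)=P/\gamma,\qquad\int_0^\gamma\Psi\,d\xi=M. \tag{4.4}$$

**Theorem 3.** *(i) For every $\gamma>0$ and all real $P,H,M$, problem (4.4) has exactly one real solution $\Psi_M$ without poles on $[0,\gamma]$. It gives a solution $m_*$ of (4.1), (4.2), I′–III′ for $t\ge0$ if and only if (4.3) holds and $\min\Psi_M>-\frac12a^{1/3}$.*

*(ii) Assume these conditions. Perturb the front and initial data as in (3.9), with $m_0$ satisfying II′. If $\varepsilon$ is sufficiently small, there is a unique global solution, and uniformly in $y$,*
$$\frac1m=\frac12+T^{-1/3}\,\Psi_{M-c/2}\!\left(\gamma\,\frac{y-R^*}{S^*-R^*}\right)+O(T^{-2/3}). \tag{4.5}$$

*Proof.* (i) First replace the integral condition by $\Psi(0)=\lambda$. Dirichlet problems for Painlevé II were studied in [21]. The present one has a unique solution, namely the minimiser of the strictly convex and coercive functional
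$$\int_0^\gamma\big(\tfrac12\Psi'^2+\tfrac12\Psi^4+\tfrac16\xi\Psi^2+H\Psi\big)\,d\xi.$$
The right-hand side of the differential equation increases with $\Psi$. For $\lambda<\tilde\lambda$, the maximum principle therefore gives $0\le\tilde\Psi-\Psi\le\tilde\lambda-\lambda$. Thus $\int\Psi$ is continuous and strictly increasing in $\lambda$.

Choose $K\ge(1+|P|)/\gamma$ with $K^3/2\ge\frac13+|H|$. For $\lambda>0$, put $\underline\Psi=(\xi+\lambda^{-1})^{-1}-K$. The inequality $w^3-(w-K)^3\ge K^3/4$ gives
$$\underline\Psi''-2\underline\Psi^3\ge\tfrac12K^3\ge\tfrac13\xi\underline\Psi+H.$$
Also $\underline\Psi\le\Psi$ at both endpoints, and hence throughout. Consequently,
$$\int_0^\gamma\Psi\,d\xi\ge\log(1+\gamma\lambda)-K\gamma\longrightarrow\infty\qquad(\lambda\to\infty).$$
The symmetry $(\Psi,P,H)\mapsto(-\Psi,-P,-H)$ shows that the integral tends to $-\infty$ as $\lambda\to-\infty$. Each $M$ is therefore attained exactly once. The map $M\mapsto\Psi_M$ is continuous into $C^0$, and hence into $C^2$ by the equation. Finally, $\frac12+T^{-1/3}\Psi_M$ is positive for all $T\ge a$ precisely under the stated condition.

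(ii) Put $x=\int_{R^*}^ym\,dy'$. As in Lemma 1, condition III′ gives $x_t=m(\Phi-\frac14)$. Conditions I′ and II′ give
$$\frac d{dt}x(S^*,t)=m\Big(\frac12+\frac PS\Big)\dot S=\dot S,$$
so again $\ell=S+c$. Let $X$ be the inverse function, and put $U=X-x/2-t/4$. The problem is equivalent to
$$\begin{gathered}U_t+U_{xxx}=2U_x^3,\qquad U_x>-\tfrac12,\\ U(0,t)=-H\log T,\qquad U(\ell,t)=M-\frac c2-3H\log\frac S\gamma,\qquad U_x(\ell,t)=\frac PS.\end{gathered}$$
In the variables (3.1), set $U=W-3H\log k$. Then $W$ solves (3.2) with $N(w)=2w^3$, $\iota=0$, $h=3H$ and
$$d=\Big(3H\log\frac k{T^{1/3}},\ \ M-\frac c2+3H\log\frac{\gamma k}S,\ \ \frac{kP}S\Big).$$

The stationary solution with the limiting boundary values $\bar d=(0,M-c/2,P/\gamma)$ is
$$\bar W(\xi)=\int_0^\xi\Psi_{M-c/2},$$
and $N'(\bar W')=6\bar W'^2\ge0$. As $\varepsilon\to0$, both $\bar W$ and $W_0$ tend to $\int_0^\xi\Psi_M$ in $H^3$. The estimates for $\beta$ and $d$ are those in the proof of Theorem 2. The uniform form of Proposition 2, with $\omega=\frac13$, therefore gives a unique global $W$ with
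$$\|W-\bar W\|_{H^3}\le C\delta T^{-1/3},$$
where $\delta\to0$ as $\varepsilon\to0$.

In particular, $1/m=\frac12+W'/k$ remains positive for small $\varepsilon$. Since $y-R^*=k\xi/2+O(1)$, we have
$$\xi=\gamma\,\frac{y-R^*}{S^*-R^*}+O(T^{-1/3}),$$
and (4.5) follows. ∎
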